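\documentclass[aps,pra,10pt,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,bm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lket}[1]{\vert #1\rangle\!\rangle}
\newcommand{\lbra}[1]{\langle\!\langle #1\vert}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumptions}
\newtheorem{protocol}{Protocol}

\begin{document}
\title{Robust shadow estimation under arbitrary gate-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random Clifford measurements estimate fidelities and other global properties of a quantum state from a number of samples that does not depend on the system size. Robust shadow estimation [Chen, Yu, Zeng and Flammia, PRX Quantum 2, 030348 (2021)] keeps this efficiency on a noisy device, provided that every Clifford circuit suffers the same noise. Here we allow each $n$-qubit Clifford circuit its own arbitrary, unknown noise channel, and require gate independence only of one initial layer of single-qubit gates. The measurement channel then has $2^n-1$ unknown parameters. We calibrate it by planting a few parity checks in each random circuit and decoding their syndrome. For large $n$ and any inverse-polynomial $\gamma\varepsilon$, the protocol estimates $M$ observables of unit Hilbert--Schmidt norm to accuracy $\varepsilon$ with $O(\gamma^{-2}\varepsilon^{-2})$ calibration samples and $O(\gamma^{-2}\varepsilon^{-2}\log M)$ copies of the state. The parameter $\gamma$ bounds the attenuation of the signal, and can be taken to be $2F-1$ when the average $Z$-basis fidelity $F$ exceeds $1/2$. Both sample counts are optimal for nonadaptive protocols, and the threshold $1/2$ is sharp. The proof rests on a moment inequality for random stabilizer groups.
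\end{abstract}
\maketitle

\section{Introduction}

A quantum device is read out through gates and measurements that are themselves imperfect. A useful protocol for learning properties of its states must therefore be economical in samples and must correct for its own errors. Shadow estimation~\cite{aaronson,hkp} meets the first requirement. With uniformly random $n$-qubit Clifford measurements, $O(\varepsilon^{-2}\log M)$ copies suffice to estimate $M$ observables with $\Tr O_i^2\le1$, such as fidelities with arbitrary pure states.

Chen, Yu, Zeng and Flammia~\cite{cyzf} addressed the second requirement with the protocol \textbf{RShadow}. If each Clifford gate is followed by the same channel $\Lambda$, twirling reduces the noise to one number. They learn this number from $\tilde O(\varepsilon^{-2}F_Z^{-2})$ experiments on $\ket{\bm0}=\ket0^{\otimes n}$, where $F_Z$ is the $Z$-basis fidelity of $\Lambda$, and then use $\tilde O(\varepsilon^{-2}F_Z^{-2}\log M)$ copies of the state. Related work includes Refs.~\cite{koh,trex,onorati,hingane}. Gate independence is a strong assumption for this group. Different Clifford gates are compiled into different deep circuits, and a fault near the start of a circuit is not twirled at all. Ref.~\cite{cyzf} left a rigorous treatment of gate dependence open.

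Brieger, Heinrich, Roth and Kliesch~\cite{brieger} studied general gate-dependent noise. They bounded the bias of uncorrected shadows by a quantity proportional to the noise strength. Their variance bound for global Clifford gates involves the stabilizer norm of the observable, which can be exponentially large. They also showed that \textbf{RShadow} can increase the bias, although it works for an isotropic class of Pauli noise. Hu \textit{et al.}~\cite{hu} and Farias \textit{et al.}~\cite{farias} observed that accurate random single-qubit gates make the measurement channel diagonal, with $2^n$ coefficients, whatever the other noise is. This is the setting we adopt. For global observables they fit the coefficients to a sparse Pauli--Lindblad or tensor-network model suited to shallow circuits. The model-free calibration bound of Ref.~\cite{hu} concerns local observables and scales as the fourth power of a Pauli shadow norm, which is about $4^n$ for global Clifford gates. Other approaches invert a given gate-level noise model~\cite{qin}, or tolerate corrupted outcomes at the price of an error proportional to the corruption rate~\cite{adversaries}. To our knowledge, no earlier protocol provably removes the bias of global Clifford shadows under unknown, unstructured gate-dependent noise with a subexponential number of samples.

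In this work we give such a protocol, with the same order of sample complexity that Ref.~\cite{cyzf} obtains for gate-independent noise. It has three ingredients. A structure theorem shows that the average effect of any gate-dependent noise is exponentially close to a fixed mixture of Pauli errors and a global spin flip. A new calibration experiment extracts, from each single shot, an estimate of all $2^n$ coefficients. Finally, a variance bound replaces the stabilizer norm by the Hilbert--Schmidt norm.

\section{Preliminaries}

Let $d=2^n$. We use the Liouville notation of Ref.~\cite{cyzf}: $\lket A$ is an operator regarded as a vector, $\lket b$ stands for $\ket b\!\bra b$, and $\mc U$ is conjugation by $U$. Strings in $\{0,1\}^n$ are identified with sets of qubits, and $\Pi_z$ projects onto the span of the Pauli operators with support exactly $z$. The $Z$-basis fidelity of a channel is $F_Z(\Lambda)=d^{-1}\sum_b\lbra b\Lambda\lket b$.

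In shadow estimation one applies a uniformly random $U\in{\sf Cl}(2^n)$, measures an outcome $b$, and stores the snapshot $U^\dagger\ket b\!\bra bU$. Without noise, the mean snapshot is $\mc M(\rho)$, where $\mc M=\Pi_0+(d+1)^{-1}\sum_{z\ne0}\Pi_z$. One inverts $\mc M$ classically. The subroutine \textbf{MedianOfMeans} splits $NK$ single-round estimates into $K$ blocks of size $N$ and returns the median of the block means.

We will compare maps of the form $\sum_zg_z\Pi_z$ through their action on a state. For a real function $g$ on $\{0,1\}^n$, define
\begin{equation}
\|g\|_\rho:=\Big\|\sum_zg_z\Pi_z(\rho)\Big\|_2=\Big(\sum_z\mu_\rho(z)g_z^2\Big)^{1/2},\qquad \mu_\rho(z):=\|\Pi_z(\rho)\|_2^2 .
\end{equation}
Since $\sum_z\mu_\rho(z)=\Tr\rho^2\le1$, we have $\|g\|_\rho\le\max_z|g_z|$.

\section{Robust shadow estimation with planted checks}

We run each Clifford gate in two stages, $U=WV$, where $V\in{\sf Cl}_2^{\otimes n}$ is a layer of single-qubit Clifford gates and $W\in{\sf Cl}(2^n)$.

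\begin{assumption}\mbox{}
\begin{itemize}
\item[\bf A1] Rounds are independent. With settings $(V,W)$ and input $\rho$, the outcome $b$ has probability $\lbra b\Lambda_W\mc W\mc V\lket\rho$. The $\Lambda_W$ are arbitrary unknown channels, one for each $W$.
\item[\bf A2] The state $\ket{\bm0}$ can be prepared.
\end{itemize}
\end{assumption}

Readout noise, and any noise following the first layer that does not depend on $V$, can be absorbed in $\Lambda_W$. So no gate has to be perfect, and the noise may be coherent, nonunital and correlated across all qubits. An assumption of this type is standard in randomized compiling~\cite{rc}. The model of Ref.~\cite{cyzf} is the case $\Lambda_W=\Lambda$. We relax both assumptions in Sec.~\ref{sec:sp}.

For uniform $V$ and $W$, the mean snapshot is $\widetilde{\mc M}(\rho)$, where~\cite{hu,farias}
\begin{equation}\label{eq:M}
\widetilde{\mc M}=\Pi_0+\frac1{d+1}\sum_{z\ne0}\lambda_z\Pi_z,\qquad |\lambda_z|\le1,\quad\lambda_0:=1 .
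\end{equation}
This is derived in Appendix~\ref{app:pre}. To undo the attenuation factors $\lambda_z$, we need to know that some signal survives. Let $F:=\E_WF_Z(\Lambda_W)$.

\begin{assumption}\mbox{}
\begin{itemize}
\item[\bf A3] A number $\gamma\in(0,1]$ is known such that either (i) $F\ge(1+\gamma)/2$, or (ii) $\lambda_z\ge\gamma$ for all $z$.
\end{itemize}
\end{assumption}

Condition (i) constrains only an average, so a constant fraction of the circuits may fail completely. Condition (ii) also covers small $F$. For gate-independent noise it holds with $\gamma=(dF_Z-1)/(d-1)\approx F_Z$. If circuit $W$ has independent Pauli faults with probabilities $p_{W,j}<1/2$, it holds with $\gamma=\min_W\prod_j(1-2p_{W,j})$.

Calibrating one number is not enough in this model. Suppose the only noise is a depolarizing channel $\mc D_\theta$ that shrinks the Bloch vector of qubit 1 by $\theta$ before $W$ acts. Then $\lambda_z=\theta^{z_1}$. \textbf{RShadow} divides by the average of $\lambda_z$ over $z\neq0$, which is $(1+\theta)/2+O(1/d)$. A GHZ state has weight $1/4$ on the strings with $z_1=0$, so its fidelity signal is $(1+3\theta)/4$. For $\theta=1/2$, \textbf{RShadow} assigns a perfect GHZ state the fidelity $5/6+O(1/d)$, however many samples it takes.

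The obstacle to learning more is that a uniformly random Clifford measurement typically reads only $O(1)$ stabilizers of $\ket{\bm0}$. We therefore condition the random gate to read $k$ independent stabilizers. Their signs form a syndrome, from which a low-weight error can be decoded. For $k$ below a constant times $\sqrt n$, the conditioning is hidden from the noise, because $\Lambda_W$ does not depend on $V$.

The protocol has integer parameters $\ell=O(\log(2/\gamma\varepsilon))$ and $k=O(\ell\log n)$. Put
\begin{equation}
\mathrm{dist}(x):=\min\{|x|,n-|x|\},\qquad \mc B:=\{x\in\F^n:\mathrm{dist}(x)\le4\ell\},\qquad \varphi(x):=\Pr[\mathrm{Bin}(\mathrm{dist}(x),\tfrac12)\le\ell].
\end{equation}

\begin{protocol}[\textbf{PShadow}]\label{proto}\mbox{}\\
\emph{Calibration.} For $r=1,\dots,R_C$:
\begin{enumerate}
\item Draw a uniform matrix $H\in\F^{k\times n}$ with rows $h_j$, and a uniform $V$. Draw $W$ uniformly among the Clifford gates for which every $UZ^{h_j}U^\dagger$ is diagonal, where $U=WV$.
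\item Run $(V,W)$ on $\ket{\bm0}$ and obtain $b$. Define $y\in\F^k$ by $(-1)^{y_j}=\bra bUZ^{h_j}U^\dagger\ket b$.
\item If exactly one $x\in\mc B$ satisfies $Hx=y$, store the function $g^{(r)}_z:=\varphi(x)(-1)^{x\cdot z}$. Otherwise store $g^{(r)}:=0$.
\end{enumerate}
Set $\hat\lambda:=R_C^{-1}\sum_rg^{(r)}$ and $\tilde\lambda_z:=\max\{\hat\lambda_z,\gamma\}$.

\emph{Estimation.} For $r=1,\dots,R_E=NK$, run uniform independent $V,W$ on $\rho$, obtain $b$, and compute
\begin{equation}\label{eq:est}
\hat o_i^{(r)}:=\frac{\Tr O_i}d+(d+1)\sum_{z\ne0}\tilde\lambda_z^{-1}\lbra{O_i}\Pi_z\mc U^\dagger\lket b .
\end{equation}
Return $\hat o_i:=\textbf{MedianOfMeans}(\{\hat o_i^{(r)}\},N,K)$.
\end{protocol}

Each calibration round is stored as one string $x$. All settings are chosen nonadaptively, without reference to $\rho$ or the observables.

\section{Performance under gate-dependent noise}

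We first describe which functions $\lambda$ can occur. A uniformly random Pauli error with support $w$ multiplies $\Pi_z$ by $(-1/3)^{|w\cap z|}$. The spin flip $\rho\mapsto Y^{\otimes n}\rho^TY^{\otimes n}$ multiplies it by $(-1)^{|z|}$. The spin flip is not a channel, but gate-dependent noise can imitate it, since it permutes the states of every stabilizer basis. Mixtures of these effects, together with loss of signal, are essentially all that can happen.

\begin{theorem}[Informal]\label{th:inf1}
Under {\bf A1}, there is a subprobability distribution $p$ such that
\begin{equation}\label{eq:lp}
\lambda^p_z:=\sum_{s\in\{0,1\}}\sum_wp(s,w)(-1)^{s|z|}(-1/3)^{|w\cap z|}
\end{equation}
satisfies $\|\lambda-\lambda^p\|_\rho=O(2^{-n/30})$ for every state $\rho$.
\end{theorem}

The rigorous version is Theorem~\ref{th:struct} in Appendix~\ref{app:struct}. The term of Eq.~\eqref{eq:lp} with support $w$ has norm exponentially small in $|w|$. This is why the decoder only needs to identify errors of logarithmic weight. Our main result follows.

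\begin{theorem}[Informal]\label{th:inf2}
Assume {\bf A1}--{\bf A3}, and let $\log(2/\gamma\varepsilon)\le c\sqrt n/\log(2n)$ for a small absolute constant $c$. With
\begin{equation}
R_C=O\Big(\frac{\log(2/\delta)}{\gamma^2\varepsilon^2}\Big),\qquad R_E=O\Big(\frac{\log(2M/\delta)}{\gamma^2\varepsilon^2}\Big),
\end{equation}
\textbf{PShadow} estimates any $M$ values $\Tr(O_i\rho)$ with $\Tr O_i^2\le1$ to accuracy $\varepsilon$, with probability at least $1-\delta$.
\end{theorem}

The rigorous version is Theorem~\ref{th:main} in Appendix~\ref{app:sample}. For gate-independent noise $\gamma\approx F_Z$, and these are the bounds of Theorem~2 of Ref.~\cite{cyzf}. Arbitrary gate dependence thus costs only a constant factor in samples. The condition on $n$ admits every inverse-polynomial or inverse-quasipolynomial $\gamma\varepsilon$ once $n$ is large. The variance bound behind $R_E$ (Proposition~\ref{prop:var}) holds for all $n$.

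We also comment on the classical cost. The settings and syndromes are computed by linear algebra over $\F$~\cite{ag}. Exhaustive decoding takes time $n^{O(\ell)}$, which is polynomial at fixed $\gamma\varepsilon$. Each $\tilde\lambda_z$ can be evaluated in time $O(nR_C)$. If $O_i$ is a stabilizer state, Eq.~\eqref{eq:est} is a sum over the Pauli operators that, up to sign, stabilize both $O_i$ and the snapshot. There are fewer than two of these on average. For general observables the evaluation can be hard, as it is without noise.

\section{Optimality}

\begin{theorem}\label{th:lower}
Consider protocols that run the device on $R_C$ copies of $\ket{\bm0}$ and $R_E$ copies of $\rho$, with settings chosen nonadaptively and independently of the observables.
\begin{enumerate}
\item[(a)] Let $\gamma\le1/4$, $\varepsilon\le1/12$, $\delta\le1/8$ and $M\le e^{d/20}$. A protocol with the guarantee of Theorem~\ref{th:inf2} for all devices obeying {\bf A1}--{\bf A3} has $R_C=\Omega(\gamma^{-2}\varepsilon^{-2}\log(1/\delta))$ and $R_E=\Omega(\gamma^{-2}\varepsilon^{-2}\log(M/\delta))$.
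\item[(b)] Some device obeying {\bf A1} with $F\ge1/2$ gives identical statistics on $\ket0^{\otimes n}$ and $\ket1^{\otimes n}$.
\item[(c)] If the noise may also depend arbitrarily on $V$, then no protocol is consistent, even for arbitrarily weak noise.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part (b) shows that the threshold in {\bf A3}(i) is sharp. Part (c) shows that some restriction on the first layer is necessary.

\section{Robustness against state preparation noise}\label{sec:sp}

Small violations of the assumptions cause errors that do not grow with the dimension.

\begin{theorem}\label{th:sp}
Run \textbf{PShadow} with the parameters and the condition on $n$ of Theorem~\ref{th:main}. Suppose calibration uses a fixed state $\rho_0$ with $\bra{\bm0}\rho_0\ket{\bm0}\ge1-\varepsilon_{\rm SP}$. Suppose also that rounds are independent, and that for every setting and input the outcome distribution is within total variation distance $\zeta\le1/(8N)$ of that of a fixed device obeying {\bf A1} and {\bf A3}. Then, with probability at least $1-\delta$, all errors are at most $\varepsilon+2(\varepsilon_{\rm SP}+\zeta)/\gamma$.
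\end{theorem}

The proof is in Appendix~\ref{app:sp}.

\section{Concluding remarks}

Global Clifford shadows can be calibrated at dimension-independent cost without any model of the noise in the entangling circuits.

Several tools have precedents. Isolating Fourier coefficients by random hashing goes back to Goldreich and Levin~\cite{gl}, and was applied to sparse Pauli noise by Harper, Yu and Flammia~\cite{hyf}. Flammia and O'Donnell~\cite{fo} learn a Pauli channel from the fact that a random product basis reveals each single-qubit error with probability $2/3$. Those works learn one fixed function or channel. Here the channel changes with the measurement setting, and the main work is to show that an effective channel exists and that planting does not disturb it. Our moment inequality is related to the theory of stabilizer moments~\cite{gnw,bittel}, and in purpose to $\ell_\infty$ bounds for linear hashing~\cite{dd}. Transposition also appears as an ambiguity in device-independent shadows~\cite{di}.

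The result has limitations. It is asymptotic: the proof needs $n$ to exceed a large absolute constant, and we have done no numerical study of small systems. The calibration guarantee holds for each fixed state, with a bias proportional to $\|O\|_2$. In the gate-independent case, Theorem~1 of Ref.~\cite{cyzf} holds for all states at once and uses $\|O\|_\infty$. We do not treat drift over time. Better constants, a decoder that is polynomial in both $n$ and $1/\varepsilon$, and an extension to shallow circuits remain open.

\appendix

\section{Preliminaries}\label{app:pre}

\subsection{Pauli labels and Lagrangian subspaces}

Hermitian Pauli operators $P_a$ are labeled by $a\in\sP:=\F^{2n}$, with symplectic form $\langle a,a'\rangle$ and weight $|a|=|\supp a|$. Norms of functions on $\sP$ use counting measure. Define
\begin{equation}
\eta(a):=(-1)^{|a|},\qquad\chi_e(a):=(-1)^{\langle e,a\rangle},\qquad\chi_{s,e}:=\eta^s\chi_e,\qquad\hat f(s,e):=\frac1d\sum_af(a)\chi_{s,e}(a).
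\end{equation}
A check on one qubit gives
\begin{equation}\label{eq:eta}
\eta(a+v)=\eta(a)\eta(v)\chi_v(a),\qquad\sum_a\chi_{1,e}(a)=\pm d .
\end{equation}
For each $s\in\{0,1\}$, the functions $\chi_{s,e}/d$ form an orthonormal basis of $\mathbb R^{\sP}$. The inner products between these two bases are $\pm1/d$.

A subspace of $\sP$ is isotropic if the form vanishes on it, and Lagrangian if it also has dimension $n$. By Eq.~\eqref{eq:eta}, each $\chi_{s,e}$ restricts to a character of each Lagrangian. There are $\prod_{i=1}^n(2^i+1)$ Lagrangians~\cite{ag}, and the Clifford group permutes them transitively. Those containing a given $r$-dimensional isotropic subspace correspond to the Lagrangians on $n-r$ qubits. So a uniform Lagrangian $L$ contains that subspace with probability
\begin{equation}
\pi(r):=\prod_{i=0}^{r-1}\frac1{2^{n-i}+1}\le2^{r(r-1)/2}d^{-r}.
\end{equation}
We define $\pi(r)$ by this product for all $r\ge0$. In particular, if $f(0)=0$ then
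\begin{equation}\label{eq:second}
\E_L\Big(\sum_{a\in L}|f(a)|\Big)^2\le\frac{\|f\|_2^2}d+\frac{2\|f\|_1^2}{d^2}.
\end{equation}

\subsection{The support distribution of a state}

\begin{lemma}\label{le:mu}
For every state $\rho$, all sets $S,w,z$ of qubits, and $\theta\in[0,1]$,
\begin{equation}
\sum_{z':\,z'\cap S=\emptyset}\mu_\rho(z')\le2^{-|S|},\qquad\mu_\rho(z)\le\frac{2^{|z|}}d,\qquad\sum_{z'}\mu_\rho(z')\theta^{|z'\cap w|}\le\Big(\frac{1+\theta}2\Big)^{|w|}.
\end{equation}
\end{lemma}
\begin{proof}
The first sum equals $2^{-|S|}\Tr[(\Tr_S\rho)^2]$. Taking $S$ to be the complement of $z$ gives the second bound. For the third, put each element of $w$ in $S$ independently with probability $1-\theta$, and average the first bound.
\end{proof}

\subsection{The noise after twirling}

Let $L_U$ be the Lagrangian of labels $a$ for which $UP_aU^\dagger$ is diagonal, and let $Va$ be the label of $VP_aV^\dagger$. A round reports the signs $m(a):=\bra bUP_aU^\dagger\ket b$ for $a\in L_U$. Its snapshot is $d^{-1}\sum_{a\in L_U}m(a)P_a$. The next lemma is the usual Pauli twirl of a measurement; compare Ref.~\cite{trex}.

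\begin{lemma}\label{le:twirl}
Fix $W$, and let $V=PV_0$ with $V_0$ fixed and $P$ a uniform Pauli operator. The reported signs are distributed as $m(a)=m_0(a)\xi(Va)$. Here $m_0$ is the outcome of a noiseless joint measurement of $\{P_a:a\in L_U\}$, and $\xi$ is an independent random character of $L_W$. The law of $\xi$ depends only on $W$, and $\Pr[\xi\equiv1]=F_Z(\Lambda_W)$.
\end{lemma}
\begin{proof}
Write $U=P'U_0$ with $U_0=WV_0$. Then $P'$ is a uniform Pauli operator; let $x$ be its $X$ part. The snapshot is $U_0^\dagger\ket{b\oplus x}\!\bra{b\oplus x}U_0$. Averaging over the $Z$ part of $P'$ dephases $U_0\rho U_0^\dagger$. Hence $b\oplus x$ is distributed as $b_0\oplus u$, where $b_0$ is the noiseless outcome for $U_0$ and $u$ is independent, with law $d^{-1}\sum_{b'}\lbra{b'\oplus u}\Lambda_W\lket{b'}$. For $a'\in L_W$ write $WP_{a'}W^\dagger=\pm Z^{c(a')}$. The map $c$ is a linear bijection onto $\F^n$, and $\xi(a'):=(-1)^{u\cdot c(a')}$ has the stated properties.
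\end{proof}

In both stages of Protocol~\ref{proto}, the Pauli part of $V$ is independent of the other choices. Moreover, given $V$, $H$ and $L:=L_W$, the gate $W$ is uniform among the gates with $L_W=L$. So the same conditional law of $\xi$ given $L$ governs both stages. For uniform $L$ we have $\Pr[\xi\equiv1]=F$, and we define
\begin{equation}\label{eq:lam}
\lambda(a):=\E[\xi(a)\mid a\in L],\qquad\lambda_z:=3^{-|z|}\sum_{\supp a=z}\lambda(a).
\end{equation}
In the estimation stage, $Va$ is uniform among the labels with the support of $a$. For $a\ne0$, Lemma~\ref{le:twirl} then gives $\E[\one_{a\in L_U}m(a)]=\Tr(\rho P_a)\lambda_{\supp a}/(d+1)$. This proves Eq.~\eqref{eq:M}.

\section{Structure of the noisy measurement channel}\label{app:struct}

\subsection{A moment inequality for random Lagrangians}

The noise can choose any character of each Lagrangian. We therefore need to control the largest of the $d$ sums
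\begin{equation}
S_f(L,\xi):=\sum_{a\in L}f(a)\xi(a).
\end{equation}
For $f:\sP\to\mathbb R$, let
\begin{equation}
\|f\|_*:=\max\Big\{\frac{\|f\|_2}{\sqrt d},\ \|f\|_\infty,\ \max_{s,e}|\hat f(s,e)|\Big\}.
\end{equation}

\begin{proposition}\label{prop:mom}
For uniform $L$ and every integer $t\ge1$, we have $|\E_LS_f(L,1)^t|\le2^{3t^2}\|f\|_*^t$. Consequently,
\begin{equation}\label{eq:max}
\E_L\max_\xi|S_f(L,\xi)|\le2^{4\sqrt n+6}\|f\|_* .
\end{equation}
\end{proposition}

We first prove a lemma. View $\bm a=(a_1,\dots,a_t)\in\sP^t$ as a $t\times2n$ matrix. For a subspace $D\subseteq\F^t$, let $D\otimes\sP$ be the set of the $d^{2\dim D}$ matrices whose columns lie in $D$. For a simple graph $G$ on $[t]$, identified with its adjacency matrix, put $G(\bm a):=\sum_{\{i,j\}\in G}\langle a_i,a_j\rangle$. Define the unit vector
\begin{equation}
\Psi_{D,G}:=d^{-\dim D}\sum_{\bm a\in D\otimes\sP}(-1)^{G(\bm a)}\ket{\bm a}\in(\mathbb R^{\sP})^{\otimes t}.
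\end{equation}

\begin{lemma}\label{le:overlap}
$|\langle f^{\otimes t},\Psi_{D,G}\rangle|\le\|f\|_*^t$.
\end{lemma}
\begin{proof}
We regard $\Psi=\Psi_{D,G}$ as a state of $t$ sites with $2n$ qubits each.

\emph{Stabilizers.} On one site let $X_v\ket a=\ket{a+v}$ and $Z_v\ket a=\chi_v(a)\ket a$. For equal $v$ these commute, since $\langle v,v\rangle=0$. For $\sigma=(x,y)\in\F^t\times\F^t$ put $T_\sigma(v):=\bigotimes_iX_v^{x_i}Z_v^{y_i}$. These are symmetric involutions, and $T_{\sigma+\sigma'}(v)=T_\sigma(v)T_{\sigma'}(v)$. The space
\begin{equation}
\Sigma:=\{(x,y):x\in D,\ y+Gx\in D^\perp\}
\end{equation}
has dimension $t$ and is isotropic for the form $x\cdot y'+y\cdot x'$. We have
\[
G(\bm a+x\otimes v)=G(\bm a)+\sum_i(Gx)_i\langle v,a_i\rangle ,
\]
and the vector $(\langle v,a_i\rangle)_i$ lies in $D$ when $\bm a\in D\otimes\sP$. Therefore $T_\sigma(v)\Psi=\Psi$ for all $\sigma\in\Sigma$ and $v\in\sP$. The labels of these Pauli operators span $\Sigma\otimes\sP$, of dimension $2nt$. So $\Psi$ is a stabilizer state, and they generate its stabilizer group.

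\emph{Choice of bases.} Let $A\subseteq[t]$ be a maximal set that supports no nonzero element of $\Sigma$, and let $r=|A|$. No nontrivial stabilizer of $\Psi$ is supported in $A$, so the reduced state on $A$ is $I/d^{2r}$. By maximality, for each $c\notin A$ there is $\sigma^c\in\Sigma$ that is supported in $A\cup\{c\}$ and is nonzero at $c$.

On site $c$, the family $\{T_{\sigma^c}(v)\}_v$ acts as $\{Z_v\}$, $\{X_v\}$ or $\{X_vZ_v\}$. The respective joint eigenbases are $\{\ket e\}$, $\{\chi_{0,e}/d\}$ and $\{\chi_{1,e}/d\}$, indexed by $e\in\sP$. The eigenvalues are $\chi_e(v)$ in the first two cases and, by Eq.~\eqref{eq:eta}, $\eta(v)\chi_e(v)$ in the third. In each case the eigenvalues determine $e$. Let $f_c(e)$ be the coefficients of $f$ in the basis of site $c$. Then $|f_c(e)|\le\|f\|_*$ and $\sum_ef_c(e)^2=\|f\|_2^2$.

\emph{Decomposition.} Expand $\Psi=\sum_{\bm e}\Psi_{\bm e}\otimes\ket{\bm e}$ in this product basis outside $A$. Let $Y$ be the set of $\bm e$ with $\Psi_{\bm e}\ne0$. Since $T_{\sigma^c}(v)\Psi=\Psi$, each $\Psi_{\bm e}$ is an eigenvector of the part of $T_{\sigma^c}(v)$ acting on $A$, with the eigenvalue that $e_c$ has on site $c$. Hence the $\Psi_{\bm e}$ are mutually orthogonal. As $\sum_{\bm e}\Psi_{\bm e}\Psi_{\bm e}^T=I/d^{2r}$, we also have
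\begin{equation}\label{eq:bessel}
\sum_{\bm e}\langle f^{\otimes r},\Psi_{\bm e}\rangle^2=d^{-2r}\|f\|_2^{2r}.
\end{equation}

For $c\ne c'$, the supports of $\sigma^c$ and $\sigma^{c'}$ meet only in $A$. The restrictions $\sigma^c|_A$ thus span an isotropic subspace of $\F^{2r}$, which has dimension at most $r$. Choose a set $A'\subseteq[t]\setminus A$ of size $r'\le r$ whose restrictions form a basis of it. For each $c$ and $v$, the $A$ part of $T_{\sigma^c}(v)$ is a product of the $A$ parts of operators $T_{\sigma^{c'}}(v)$ with $c'\in A'$. So an element of $Y$ is determined by its entries in $A'$, and
\begin{equation}\label{eq:info}
\sum_{\bm e\in Y}\prod_{c\notin A}f_c(e_c)^2\le\|f\|_2^{2r'}\|f\|_*^{2(t-r-r')}.
\end{equation}
Cauchy--Schwarz with Eqs.~\eqref{eq:bessel} and \eqref{eq:info} bounds the overlap by
\[
d^{-r}\|f\|_2^{r+r'}\|f\|_*^{t-r-r'}\le d^{(r'-r)/2}\|f\|_*^t\le\|f\|_*^t.\qedhere
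\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
The probability that $L$ contains $a_1,\dots,a_t$ is $\pi(\operatorname{rank}\bm a)$ if their span is isotropic, and zero otherwise. The indicator of isotropy is $\E_G(-1)^{G(\bm a)}$ for a uniform graph $G$. M\"obius inversion on the subspaces of $\F^t$ gives
\begin{equation}
\pi(\dim D_0)=\sum_{D\supseteq D_0}c_D,\qquad c_D:=\sum_{D'\supseteq D}(-1)^j2^{j(j-1)/2}\pi(\dim D'),\quad j=\dim D'-\dim D .
\end{equation}
There are at most $2^{t^2}$ subspaces and $\pi$ is decreasing, so $|c_D|\le2^{2t^2}d^{-\dim D}$. Taking $D_0$ to be the column space of $\bm a$, we obtain
\begin{equation}
\E_LS_f(L,1)^t=\E_G\sum_Dc_D\,d^{\dim D}\langle f^{\otimes t},\Psi_{D,G}\rangle .
\end{equation}
Lemma~\ref{le:overlap} now gives the moment bound.

Each character of $L$ is the restriction of $\chi_e$ for exactly $d$ of the $d^2$ labels $e$, and $\|f\chi_e\|_*=\|f\|_*$. For even $t$,
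\begin{equation}
\E_L\max_\xi S_f(L,\xi)^t\le\frac1d\sum_e\E_LS_{f\chi_e}(L,1)^t\le d\,2^{3t^2}\|f\|_*^t .
\end{equation}
Take $t$-th roots with $\sqrt n\le t\le\sqrt n+2$ to get Eq.~\eqref{eq:max}.
\end{proof}

\subsection{The effective noise}

\begin{theorem}\label{th:struct}
There is an absolute constant $C$ such that the following holds with $\Delta:=C2^{-n/30}$. Under {\bf A1} there is a subprobability distribution $p(s,w)$, supported on $|w|\le n/12$, such that $p(0,\emptyset)\ge F-\Delta$ and $\|\lambda-\lambda^p\|_\rho\le\Delta$ for all states $\rho$.
\end{theorem}
\begin{proof}
\emph{Definition of $p$.} For $\alpha\le3/4$, at most $2^{(h(\alpha)+\alpha\log_23)n}$ labels have weight at most $\alpha n$, where $h$ is the binary entropy. This is at most $2^{0.55n}$ for $\alpha=1/12$, and at most $2^{0.915n}$ for $\alpha=1/6$. Let $\mc E:=\{(s,e):|e|\le n/12\}$, so that $|\mc E|\le2\cdot2^{0.55n}$.

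Call $L$ \emph{good} if the characters $\chi_{s,e}|_L$ with $(s,e)\in\mc E$ are distinct. Otherwise, some $\chi_{s,e}$ with $(s,e)\ne(0,0)$ and $|e|\le n/6$ is trivial on $L$. For each such pair $\sum_a\chi_{s,e}(a)\in\{0,\pm d\}$, so this event has probability
\[
\E_L\frac1d\sum_{a\in L}\chi_{s,e}(a)=\frac1d\Big(1+\frac{\sum_a\chi_{s,e}(a)-1}{d+1}\Big)\le\frac2d .
\]
Thus $\Pr[L\text{ bad}]\le4\cdot2^{-0.085n}$. Let $p(s,w)$ be the probability that $L$ is good and $\xi=\chi_{s,e}|_L$ for some $(s,e)\in\mc E$ with $\supp e=w$. These events are disjoint, and $p(0,\emptyset)\ge F-\Pr[L\text{ bad}]$.

\emph{Reduction to a flat test function.} Fix $\rho$ and write $\mu=\mu_\rho$. By duality it suffices to bound $|\sum_z\alpha_z(\lambda_z-\lambda^p_z)|$ for $\alpha_z=g_z\sqrt{\mu(z)}$ with $\sum_zg_z^2\le1$. Define $f(a):=d\alpha_z3^{-|z|}$, where $z=\supp a$. Then $\|f\|_1=d\sum_z|\alpha_z|\le d$. We set some $g_z$ to zero in two steps. As $|\lambda_z-\lambda_z^p|\le2$, each step costs at most twice the removed sum of $|\alpha_z|$.

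First remove all $z$ with $|z|<n/4$. Lemma~\ref{le:mu} with $\theta=1/3$ and $w=[n]$ gives
\[
\sum_{|z|<n/4}\mu(z)\le3^{n/4}(2/3)^n\le2^{-0.18n},
\]
so the removed sum is at most $2^{-0.09n}$. Let $\tau:=(2/3)^{n/8}\le2^{-0.07n}$. From $\mu(z)\le2^{|z|}/d$, the remaining function satisfies
\begin{equation}
\|f\|_2^2=\sum_zd^2g_z^2\mu(z)3^{-|z|}\le d\tau^2 .
\end{equation}
Next remove all $z$ on which $|f|>\tau$. The removed sum is at most $\|f\|_2^2/(d\tau)\le\tau$. We may now assume $f(0)=0$, $\|f\|_\infty\le\tau$ and $\|f\|_2\le\tau\sqrt d$.

The average of $\chi_e$ over the labels with support $z$ is $(-1/3)^{|z\cap\supp e|}$. Hence
\begin{equation}\label{eq:decay}
\hat f(s,e)=\sum_z\alpha_z(-1)^{s|z|}(-1/3)^{|z\cap\supp e|},\qquad|\hat f(s,e)|\le(5/9)^{|e|/2},
\end{equation}
by Cauchy--Schwarz and Lemma~\ref{le:mu} with $\theta=1/9$.

\emph{Separating the low weights.} Put
\[
f_0:=\frac1d\sum_{(s,e)\in\mc E}\hat f(s,e)\chi_{s,e},\qquad f_1:=f-f_0 .
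\]
Then $\|f_0\|_\infty\le|\mc E|/d$ and $\|f_0\|_2\le2\sqrt{|\mc E|}$. The two bases have inner products $\pm1/d$, so $\hat f_0(s,e)$ differs from $\hat f(s,e)\one_{(s,e)\in\mc E}$ by at most $|\mc E|/d$. With Eq.~\eqref{eq:decay} this gives
\begin{equation}\label{eq:f1}
\|f_1\|_*\le(5/9)^{n/24}+\tau+|\mc E|/d+2\sqrt{|\mc E|/d}=O(2^{-0.035n}).
\end{equation}

By Eq.~\eqref{eq:lam}, $\sum_z\alpha_z\lambda_z=(1+1/d)\E S_f(L,\xi)$, which is within $1/d$ of $\E S_f(L,\xi)$. Write
\begin{equation}
\E S_f=\E[\one_{\rm good}S_{f_0}]+\E[\one_{\rm good}S_{f_1}]+\E[\one_{\rm bad}S_f].
\end{equation}
Orthogonality of characters gives $S_{f_0}(L,\xi)=\sum_{(s,e)\in\mc E}\hat f(s,e)\one[\xi=\chi_{s,e}|_L]$. By Eq.~\eqref{eq:decay}, the first term is therefore exactly $\sum_z\alpha_z\lambda^p_z$. The second has absolute value $O(2^{4\sqrt n-0.035n})$, by Eqs.~\eqref{eq:max} and \eqref{eq:f1}. The third has absolute value at most $\sqrt{3\Pr[L\text{ bad}]}=O(2^{-0.04n})$, by Eq.~\eqref{eq:second}. Since $0.035>1/30$, all errors together are $O(2^{-n/30})$.
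\end{proof}

\section{Sample complexity of PShadow}\label{app:sample}

\subsection{Calibration procedure}

Let $q(x):=d^{-1}\sum_z\lambda_z(-1)^{x\cdot z}$. The next lemma shows that the syndrome samples these Fourier coefficients.

\begin{lemma}\label{le:plant}
If $2k\le n$, then in one calibration round and for every $x\in\F^n$,
\begin{equation}
|\Pr[Hx=y]-q(x)|\le2^{1-k}+2^{3k^2/2}(5/6)^{n/2}.
\end{equation}
\end{lemma}
\begin{proof}
The layer $V$ maps $Z$ on qubit $i$ to $\pm B_i$, where the $B_i\in\{X,Y,Z\}$ are uniform and independent. Let $B(h)$ be the label of $\bigotimes_iB_i^{h_i}$; it is linear in $h$. Given $B$ and $H$, the Lagrangian $L=L_W$ is uniform among those containing all $B(h_j)$. Since $Z^{h_j}$ stabilizes $\ket{\bm0}$, Lemma~\ref{le:twirl} gives $(-1)^{y_j}=\xi(B(h_j))$.

Expand $\one[Hx=y]=2^{-k}\sum_{c\in\F^k}(-1)^{c\cdot(Hx+y)}$. Invertible row operations preserve the law of $H$ and its row space, so all terms with $c\ne0$ have the same mean. Thus
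\begin{equation}\label{eq:hash}
\Pr[Hx=y]=2^{-k}+(1-2^{-k})\,\E[(-1)^{x\cdot h_1}\xi(B(h_1))].
\end{equation}

Condition on $h_1=z\ne0$ and $B(z)=a$, and put $\vartheta:=(2/3)^{n-|z|}$. Let $\Pr_0$ be the uniform law on the Lagrangians containing $a$. Let $Q(L)$ be the density of the actual conditional law of $L$ with respect to $\Pr_0$. We claim that
\begin{equation}\label{eq:chi}
\E_0Q^2\le1+2^{3k^2}\vartheta .
\end{equation}
Given the claim, the conditional mean of $\xi(a)$ is within $\E_0|Q-1|\le(2^{3k^2}\vartheta)^{1/2}$ of $\lambda(a)$. For $z=0$ both equal $1$. Now $z$ is uniform, $a$ is uniform with support $z$, and $\E_z\vartheta=(5/6)^n$. So the expectation in Eq.~\eqref{eq:hash} is within $2^{3k^2/2}(5/6)^{n/2}$ of $q(x)$, and the lemma follows.

To prove the claim, let $\kappa=k-1$ and let $\bar H$ consist of the last $\kappa$ rows of $H$. Take independent conditional copies $(B,\bar H)$ and $(B',\bar H')$. The bases $B$ and $B'$ agree on $z$ and are independent elsewhere. Let $I$ be the span of $a,B(h_2),\dots,B(h_k)$, and define $I'$ likewise. Write $r+1$, $r'+1$ and $j+1$ for the dimensions of $I$, $I'$ and $I\cap I'$. Then
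\begin{equation}\label{eq:ratio}
\E_0Q^2=\E\frac{\Pr_0[I+I'\subseteq L]}{\Pr_0[I\subseteq L]\Pr_0[I'\subseteq L]}\le\E\big[2^{\kappa^2}d^j\,\one[I+I'\text{ isotropic}]\big].
\end{equation}
Indeed, $\Pr_0[I\subseteq L]=\pi'(r):=\prod_{i=1}^r(2^{n-i}+1)^{-1}$, and
\[
\pi'(r+r'-j)\le d^j\pi'(r+r')\le d^j2^{rr'}\pi'(r)\pi'(r').
\]

Let $\Gamma:=\{i:B_i\ne B_i'\}$. Each qubit outside $z$ lies in $\Gamma$ independently with probability $2/3$, so $\E2^{-|\Gamma|}=\vartheta$. The space $I+I'$ is isotropic exactly when $\bar H_\Gamma\bar H_\Gamma'^{\,T}=0$, where the subscript selects columns. Fourier expansion over $\kappa\times\kappa$ matrices $A$ gives
\begin{equation}\label{eq:iso}
\Pr[I+I'\text{ isotropic}]=2^{-\kappa^2}\sum_A\E2^{-|\Gamma|\operatorname{rank}A}\le2^{-\kappa^2}+\vartheta .
\end{equation}

Next fix a value $j\ge1$. If $\dim(I\cap I')=j+1$, there are $j\times\kappa$ matrices $J,J'$ of rank $j$ and a vector $u\in\F^j$ such that, row by row, $B(J\bar H)=B'(J'\bar H')+u\otimes a$. Fix $J,J',u$. The columns of $J\bar H$ and $J'\bar H'$ are independent and uniform in $\F^j$. At a qubit outside $\Gamma$ the equation fixes the difference of two columns, which has probability $2^{-j}$. At a qubit in $\Gamma$ it forces both columns to vanish, which has probability $4^{-j}$. So the equation holds with probability $d^{-j}\E2^{-j|\Gamma|}\le d^{-j}\vartheta$. There are at most $2^{\kappa(2\kappa+1)}$ choices of $J,J',u$.

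In Eq.~\eqref{eq:ratio}, use Eq.~\eqref{eq:iso} for $j=0$ and this union bound for $1\le j\le\kappa$. We get
\[
\E_0Q^2\le1+(2^{\kappa^2}+\kappa2^{3\kappa^2+\kappa})\vartheta\le1+2^{3k^2}\vartheta .\qedhere
\]
\end{proof}

We now fix the parameters. For $\varepsilon,\delta\in(0,1)$, let
\begin{equation}\label{eq:par}
\beta:=\frac{\gamma\varepsilon}8,\qquad\ell:=\Big\lceil5\ln\frac8\beta\Big\rceil,\qquad k:=\Big\lceil\log_2\frac{12|\mc B|^2}\beta\Big\rceil,\qquad R_C:=\Big\lceil\frac{(1+\sqrt{2\ln(2/\delta)})^2}{\beta^2}\Big\rceil .
\end{equation}
We assume that
\begin{equation}\label{eq:large}
n\ge C_0\ln^2(2n)\ln^2(2/\gamma\varepsilon)
\end{equation}
for a sufficiently large absolute constant $C_0$. Since $|\mc B|\le2(n+1)^{4\ell}$, this ensures $k\le\sqrt n/4$, and it makes $n$ larger than any prescribed constant. It follows that $2^{3k^2/2}(5/6)^{n/2}\le2^{-n/30}$ and $|\mc B|/\beta\le2^{\sqrt n/4}$. For $C_0$ large enough, therefore,
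\begin{equation}\label{eq:small}
|\mc B|\big(2^{3k^2/2}(5/6)^{n/2}+\Delta\big)\le\beta/4 .
\end{equation}
In particular $\Delta\le\beta/4$.

\begin{proposition}\label{prop:cal}
Assume {\bf A1}, {\bf A2} and Eq.~\eqref{eq:large}. The single-round function $g=g^{(r)}$ satisfies $\max_z|g_z|\le1$, and $\|\E g-\lambda\|_\rho\le\beta$ for all states $\rho$.
\end{proposition}
\begin{proof}
The first claim is immediate. For the second, take $p$ from Theorem~\ref{th:struct}. Given $(s,w)$, let $x_w$ contain each element of $w$ independently with probability $2/3$, and set $x=x_w\oplus(s,\dots,s)$. Then $\E(-1)^{x\cdot z}=(-1)^{s|z|}(-1/3)^{|w\cap z|}$. Let $q^p$ be the resulting subprobability law of $x$, so that $\lambda^p_z=\sum_xq^p(x)(-1)^{x\cdot z}$. Define
\begin{equation}
\lambda^\varphi_z:=\sum_{x\in\mc B}\varphi(x)q^p(x)(-1)^{x\cdot z}.
\end{equation}

\emph{Decoding error.} For the state $\ket{\bm0}$, the weights $\mu(z)$ all equal $1/d$. Theorem~\ref{th:struct} for this state and Parseval's identity give $|q(x)-q^p(x)|\le\Delta$ for all $x$. Since $H$ is uniform, a given $x\in\mc B$ shares its syndrome with another element of $\mc B$ with probability at most $|\mc B|2^{-k}$. So the probability of decoding $x$ is within $|\mc B|2^{-k}$ of $\Pr[Hx=y]$. By Lemma~\ref{le:plant} and Eqs.~\eqref{eq:par} and \eqref{eq:small},
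\begin{equation}\label{eq:dec}
\max_z|\E g_z-\lambda^\varphi_z|\le3|\mc B|^22^{-k}+\beta/4\le\beta/2 .
\end{equation}

\emph{Truncation error.} For $x\notin\mc B$, Hoeffding's inequality gives $\varphi(x)\le\Pr[\mathrm{Bin}(4\ell,\frac12)\le\ell]\le e^{-\ell/2}$. Extending the sum in $\lambda^\varphi$ to all $x$ thus changes it by at most $e^{-\ell/2}$. It remains to bound, for each $w$ with $|w|\le n/12$, the function
\[
\phi_z:=\E[(1-\varphi(x_w))(-1)^{x_w\cdot z}].
\]
The case $s=1$ only multiplies this function by $(-1)^{|z|}$, which preserves its norm.

Put each element of $w$ in $x'$, in $x''$ or in neither, independently and with probability $1/3$ each. Let $x_w=x'\cup x''$. Since $\mathrm{dist}(x_w)=|x_w|$, we have $1-\varphi(x_w)=\Pr[|x'|>\ell\mid x_w]$. Given $x'$, the set $x''$ is a uniform subset of $w\setminus x'$. Averaging over it gives
\begin{equation}
\phi_z=\E_{x'}\big[\one[|x'|>\ell]\,(-1)^{x'\cdot z}\,\one[z\cap(w\setminus x')=\emptyset]\big].
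\end{equation}
This vanishes if $|w|\le\ell$. Otherwise, the triangle inequality and Lemma~\ref{le:mu} give
\[
\|\phi\|_\rho\le\E2^{-|w\setminus x'|/2}=\Big(\frac{1+\sqrt2}3\Big)^{|w|}\le e^{-\ell/5}.
\]
Hence $\|\lambda^\varphi-\lambda^p\|_\rho\le2e^{-\ell/5}\le\beta/4$. Adding Eq.~\eqref{eq:dec} and $\|\lambda^p-\lambda\|_\rho\le\Delta\le\beta/4$ completes the proof.
\end{proof}

\begin{theorem}\label{th:cal}
Assume {\bf A1}--{\bf A3} and Eq.~\eqref{eq:large}, use the parameters of Eq.~\eqref{eq:par}, and fix a state $\rho$. With probability at least $1-\delta/2$ over the calibration, the estimator of Eq.~\eqref{eq:est} satisfies
\begin{equation}
|\E\hat o^{(r)}-\Tr(O\rho)|\le\tfrac\varepsilon2\|O\|_2
\end{equation}
for all observables $O$ simultaneously.
\end{theorem}
\begin{proof}
The $g^{(r)}$ are independent and have Euclidean seminorm $\|g^{(r)}\|_\rho\le1$. So $\E\|\hat\lambda-\E g\|_\rho\le R_C^{-1/2}$. Changing one round changes this seminorm by at most $2/R_C$. By McDiarmid's inequality, with probability at least $1-\delta/2$,
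\[
\|\hat\lambda-\E g\|_\rho\le\frac{1+\sqrt{2\ln(2/\delta)}}{\sqrt{R_C}}\le\beta .
\]
Proposition~\ref{prop:cal} then gives $\|\hat\lambda-\lambda\|_\rho\le2\beta$.

Clipping satisfies $|\tilde\lambda_z-\lambda_z|\le|\hat\lambda_z-\lambda_z|+(\gamma-\lambda_z)_+$. Under {\bf A3}(ii) the last term is zero. Under {\bf A3}(i), we have $\lambda^p_z\ge2p(0,\emptyset)-1\ge\gamma-2\Delta$, so
\[
\|(\gamma-\lambda)_+\|_\rho\le2\Delta+\|\lambda^p-\lambda\|_\rho\le3\Delta\le\beta .
\]
In both cases $\|\tilde\lambda-\lambda\|_\rho\le3\beta$. By Eq.~\eqref{eq:M}, Cauchy--Schwarz and $\tilde\lambda_z\ge\gamma$,
\begin{equation}\label{eq:bias}
|\E\hat o^{(r)}-\Tr(O\rho)|=\Big|\sum_{z\ne0}\frac{\lambda_z-\tilde\lambda_z}{\tilde\lambda_z}\lbra O\Pi_z\lket\rho\Big|\le\frac{\|O\|_2\|\tilde\lambda-\lambda\|_\rho}\gamma .
\end{equation}
The right side is at most $3\varepsilon\|O\|_2/8$.
\end{proof}

Under {\bf A3}(ii), condition \eqref{eq:large} can be dropped at the price of a factor $d$ in $R_C$. A round with the single planted check $z$ returns a sign with mean exactly $\lambda_z$. One such round for each $z$ gives a function $g$ with $|g_z|=1$ and $\E g=\lambda$, and the proof above applies.

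\subsection{Estimation procedure}

The usual variance bound uses the 3-design property of the Clifford group. It does not apply here, because the outcome distribution depends on $W$ through $\Lambda_W$. We treat the large and small Pauli coefficients of the observable separately. For the small ones we use a fourth moment; the general theory of such moments is in Ref.~\cite{zkgg}.

\begin{proposition}\label{prop:var}
Under {\bf A1}, for every $n$, every state and every traceless observable $O$, an estimation round satisfies
\begin{equation}
\E\big[(d+1)^2\bra bUOU^\dagger\ket b^2\big]\le40\Tr O^2 .
\end{equation}
\end{proposition}
\begin{proof}
Normalize $\Tr O^2=1$ and put $o(a):=\Tr(OP_a)$. Then $o(0)=0$ and $\|o\|_2^2=d$. The random variable is $(1+1/d)Y$, where $Y:=\sum_{a\in L_U}o(a)m(a)$ and $L_U$ is uniform. Split $o=o_1+o_2$, where $o_1$ keeps the entries with $|o(a)|>1$. Split $Y=Y_1+Y_2$ and $O=O_1+O_2$ accordingly. As $\|o_1\|_1\le\|o\|_2^2=d$, Eq.~\eqref{eq:second} gives $\E Y_1^2\le3$.

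For $Y_2$, condition on $W$, on $V$ modulo Pauli operators, and on $\xi$. By Lemma~\ref{le:twirl}, the law of the snapshot on the $d$ basis states is a permutation of the noiseless Born distribution $(p_m)$. Applying Cauchy--Schwarz over $m$ and then over $L_U$ gives
\begin{equation}\label{eq:cs}
\E Y_2^2\le\Big(\E_L\,d\sum_mp_m^2\Big)^{1/2}\Big(\E_L\frac1d\sum_mY_2(L,m)^4\Big)^{1/2}.
\end{equation}
The noise no longer appears. The first expectation is
\[
\E_L\sum_{a\in L}\Tr(\rho P_a)^2=1+\frac{d\Tr\rho^2-1}{d+1}\le2 .
\]
The second equals
\begin{equation}
\sum_{a_1,\dots,a_4\text{ commuting}}\pi(\operatorname{rank}\bm a)\prod_{i=1}^4o_2(a_i)\,\frac{\Tr(P_{a_1}P_{a_2}P_{a_3}P_{a_4})}d .
\end{equation}
Only quadruples of nonzero labels with sum zero contribute. Those of rank at most two consist of two equal pairs. Their terms are nonnegative and total at most $\pi(1)\|o_2\|_4^4+3\pi(2)\|o_2\|_2^4\le1+6$, since $|o_2|\le1$.

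Because the paired terms are nonnegative, the terms of rank three total at most $\pi(3)\Omega$, where
\begin{equation}
\Omega:=\sum_{a_1,a_2,a_3\text{ commuting}}o_2(a_1)o_2(a_2)o_2(a_3)\Tr(P_{a_1}P_{a_2}P_{a_3}O_2).
\end{equation}
Write the commutation condition as the average of $(-1)^{G(\bm a)}$ over the eight graphs on three vertices. Six of these signs are absorbed by reordering the three Pauli operators. The other two, for the edge sets $\{13\}$ and $\{12,23\}$, are absorbed by the orders $123$ and $321$ up to a sign that depends only on the two outer labels. In every case the sum over the middle label gives $dO_2$. Therefore
\begin{equation}
|\Omega|\le d\sum_{a,a'}|o_2(a)o_2(a')|\,|\Tr(P_aO_2P_{a'}O_2)|\le d\,\|o_2\|_2^2\Big(\sum_{a,a'}|\Tr(P_aO_2P_{a'}O_2)|^2\Big)^{1/2}.
\end{equation}
The last sum is $d\sum_{a'}\|O_2P_{a'}O_2\|_2^2=d^2(\Tr O_2^2)^2\le d^2$. So $|\Omega|\le d^3$ and $\pi(3)\Omega\le8$.

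The second expectation in Eq.~\eqref{eq:cs} is thus at most $15$, and $\E Y_2^2\le\sqrt{30}$. Finally, $(1+1/d)^2\E Y^2\le\frac94(\sqrt3+30^{1/4})^2<40$.
\end{proof}

We can now state the rigorous version of Theorem~\ref{th:inf2}.

\begin{theorem}\label{th:main}
Assume {\bf A1}--{\bf A3}, and let $\varepsilon,\delta\in(0,1)$ and $n$ satisfy Eq.~\eqref{eq:large}. Run Protocol~\ref{proto} with the parameters of Eq.~\eqref{eq:par} and
\begin{equation}
N=\lceil1280\,\gamma^{-2}\varepsilon^{-2}\rceil,\qquad K=\lceil8\ln(2M/\delta)\rceil .
\end{equation}
For every state $\rho$ and all observables $O_1,\dots,O_M$ with $\Tr O_i^2\le1$, with probability at least $1-\delta$,
\[
\max_i|\hat o_i-\Tr(O_i\rho)|\le\varepsilon .
\]
\end{theorem}
\begin{proof}
Condition on a calibration for which the conclusion of Theorem~\ref{th:cal} holds. Up to an additive constant, $\hat o_i^{(r)}$ is the variable of Proposition~\ref{prop:var} for the traceless observable $\sum_{z\ne0}\tilde\lambda_z^{-1}\Pi_z(O_i)$. That observable has Hilbert--Schmidt norm at most $1/\gamma$, so the variance is at most $40/\gamma^2$.

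By Chebyshev's inequality, a block mean differs from its expectation by more than $\varepsilon/2$ with probability at most $1/8$. Whenever this probability is at most $1/4$, Hoeffding's inequality shows that the median does so with probability at most $e^{-K/8}\le\delta/(2M)$. Take a union bound over $i$ and add the bias $\varepsilon/2$.
\end{proof}

\section{Lower bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
(a) Let $\Lambda_W=\mc W\mc D_\theta\mc W^\dagger$, where $\mc D_\theta$ depolarizes qubit 1. This satisfies {\bf A3}(ii) if $\theta\ge\gamma$. Take
\[
\rho_u=\tfrac12(I+uZ)\otimes\ket0\!\bra0^{\otimes(n-1)},\qquad O=\ket{\bm0}\!\bra{\bm0},\qquad\Tr(O\rho_u)=\tfrac{1+u}2 .
\]
The channel $\mc D_\theta$ commutes with $\mc V$. So a calibration round can be simulated from one $\pm1$ coin of mean $\theta$, and an estimation round from one of mean $\theta u$.

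Compare $(\theta,u)=(\gamma,1)$ with $(\gamma,1-6\varepsilon)$ and with $(\gamma/(1-6\varepsilon),1-6\varepsilon)$. In each comparison the target values differ by $3\varepsilon$, so the protocol must distinguish the two cases. Only the estimation coins differ in the first comparison, and only the calibration coins in the second. All means are at most $1/2$ and differ by at most $12\gamma\varepsilon$, so each coin has relative entropy $O(\gamma^2\varepsilon^2)$. By the Bretagnolle--Huber inequality, error probability $\delta$ requires total relative entropy at least $\ln(1/4\delta)$. Hence both $R_C$ and $R_E$ are $\Omega(\gamma^{-2}\varepsilon^{-2}\log(1/\delta))$.

For the dependence on $M$ we may assume $M\ge16$, and we adapt the packing argument of Ref.~\cite{hkp}. Let $\Lambda_W(\sigma)=\gamma\sigma+(1-\gamma)\Tr(\sigma)I/d$. Let the $O_i$ be independent Haar-random pure states, and let $\rho=(1-3\varepsilon)I/d+3\varepsilon O_J$ for a uniform index $J$.

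Two of the states have overlap above $1/4$ with probability $(3/4)^{d-1}$. As $M\le e^{d/20}$, no pair does so with probability at least $3/4$. In that case $\varepsilon$-accurate estimates identify $J$, so the protocol finds $J$ with probability above $1/2$. By Fano's inequality, the outcomes carry information at least $\frac12\ln M-\ln2$ about $J$, conditioned on the observables and settings.

This information is at most the sum, over the estimation rounds, of the mean relative entropy between the outcome distribution and the uniform one. Each term is at most the mean $\chi^2$ divergence, which is $(3\gamma\varepsilon)^2(d-1)/(d+1)$. Thus $R_E=\Omega(\gamma^{-2}\varepsilon^{-2}\log M)$.

(b) For each $W$ choose $e_W$ with $\chi_{e_W}=\eta$ on $L_W$. Let the noise apply $P_{e_W}$ just before $W$ with probability $1/2$. Then $F\ge1/2$. With probability $1/2$ every reported sign $m(a)$ is multiplied by $\eta(a)$, because $V$ preserves weights. The statistics are therefore those of a noiseless measurement on the equal mixture of $\rho$ and its spin flip. This mixture is the same for $\ket0^{\otimes n}$ and $\ket1^{\otimes n}$.

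(c) Implement $V$ as $VZ_1$ with any probability $\varrho>0$. All data are then those of a perfect device measuring $\ket{\bm0}$ and $(1-\varrho)\rho+\varrho Z_1\rho Z_1$. In general this state differs from $\rho$, so no protocol converges to the right value in both situations.
\end{proof}

\section{The effect of state preparation noise}\label{app:sp}

\begin{proof}[Proof of Theorem~\ref{th:sp}]
Consider first the reference device obeying {\bf A1}. On input $\rho_0$, the noiseless values of all the $Z^{h_j}$ equal $+1$ with probability at least $1-\varepsilon_{\rm SP}$. By Lemma~\ref{le:twirl}, the law of $(H,y)$ is then within total variation distance $\varepsilon_{\rm SP}$ of its law on input $\ket{\bm0}$. Passing to the actual device adds at most $\zeta$.

Since $|g_z|\le1$, each $\E g_z^{(r)}$ changes by at most $2(\varepsilon_{\rm SP}+\zeta)$. The concentration step in Theorem~\ref{th:cal} is unchanged. By Eq.~\eqref{eq:bias}, the bias of the estimator on the reference device grows by at most $2(\varepsilon_{\rm SP}+\zeta)/\gamma$.

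A block of $N$ estimation rounds on the actual device is within total variation distance $N\zeta\le1/8$ of a block on the reference device. Its mean therefore misses the reference expectation by more than $\varepsilon/2$ with probability at most $1/4$. The median bound in the proof of Theorem~\ref{th:main} still applies.
\end{proof}

\end{document}
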